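\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}^{0}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}_{\lambda,\mu}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of gradient asymptotics for the Lam\'e system]{A short proof of the gradient asymptotics for the Lam\'e system with two nearly touching $C^{1,\gamma}$-inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hao and Zhao found asymptotic formulas, in every dimension, for the displacement gradient between two nearly touching rigid $C^{1,\gamma}$-inclusions. We give a short proof. One weighted energy inequality replaces the energy iteration, and one reciprocity identity replaces the entry-by-entry analysis of the blow-up factor matrices. The proof also gives smaller errors and does not require the blow-up factors to be nonzero.
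\end{abstract}

\maketitle

\section{Introduction and principal results}

\subsection{Background}
This paper concerns the Lam\'e system in a body containing two rigid inclusions with $C^{1,\gamma}$ boundaries at a small distance $\ve$. Our aim is a short proof of the gradient asymptotics obtained by Hao and Zhao \cite{HZ}. The subject owes much to the computations of Babu\v{s}ka et al.\ \cite{BASL}, which suggested that the strain between fibers of finite stiffness stays bounded as the fibers approach each other. Li and Vogelius \cite{LV} proved such a bound for scalar equations, and Li and Nirenberg \cite{LN} proved it for systems.

At infinite contrast the gradient may blow up. For perfect conductors, the analysis of the thin gap goes back to Keller \cite{K}, and Bao, Li and Yin \cite{BLY} determined the blow-up rates in all dimensions. Kang, Lee and Yun \cite{KLY} expressed the limit of the concentration factor through the solution for touching inclusions. The survey \cite{DY} gives many further references.

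For rigid elastic inclusions, Bao, Li and Li \cite{BLL15,BLL17} proved pointwise upper bounds by developing the energy iteration of \cite{LLBY}. Lower bounds and asymptotic formulas for smooth inclusions are in \cite{KY,L,LX,ZH}. Chen and Li \cite{CL} adapted the iteration to $C^{1,\gamma}$ boundaries and obtained a planar asymptotic formula under symmetry assumptions. Hao and Zhao \cite{HZ} then treated general domains and boundary data in all dimensions, by passing to the limit in the full linear system for the rigid motions of the inclusions. That passage is the longest part of their proof. It combines a maximum principle for the Lam\'e system, interpolation, an exponential decay theorem, and a separate computation for each type of matrix entry.

We keep the decomposition of \cite{BLL15,BLL17} and the linear system of \cite{HZ}, and replace both analytic parts of the argument. First, we test the equation once against an exponential weight and compare the solution with a linear field. This reproves the pointwise estimate of \cite{CL} without iteration, and it constructs the touching solutions at the same time. Second, we write the difference between any matrix entry and its touching value as a boundary integral. This integral is controlled by the pointwise estimate alone, so we never have to prove that the solutions converge as $\ve\to0$.

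Both devices are classical. The weight is of the kind used by Agmon \cite{A}, and the decay it expresses is Saint-Venant's principle \cite{T}. The boundary integral comes from Betti's reciprocity, used as in Hadamard's formula for domain variations. Reciprocity also appears in the recent lower bounds for nearly touching cavities in \cite{LZ}. The only regularity theory we quote is the usual local Schauder estimate, which involves no thin region.

We now describe the setting of \cite{HZ}. Let $d\geq2$ and $0<\gamma<1$. Write $x=(x',x_d)$, and let $B'_t$ denote a ball in $\R^{d-1}$. Let $D\subset\R^d$ be a bounded open set with $C^{1,\gamma}$ boundary, and let $D_1^*,D_2\Subset D$ be $C^{1,\gamma}$ domains with
\[
D_1^*\subset\{x_d>0\},\qquad D_2\subset\{x_d<0\},\qquad \partial D_1^*\cap\partial D_2=\{0\}.
\]
Set
\[
D_1=D_1^*+(0',\ve),\qquad \Omega=D\setminus\overline{D_1\cup D_2},\qquad \Omega^*=D\setminus\overline{D_1^*\cup D_2}.
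\]
A star always refers to $\ve=0$. Over $B'_{2R}$, the facing parts of $\partial D_1$ and $\partial D_2$ are the graphs of $\ve+h_1$ and $h_2$. For some positive $\tau,\sigma,\kappa_1,\kappa_2$ we assume
\begin{itemize}
\item[\textbf{(H1)}] $h_1(x')-h_2(x')=\tau|x'|^{1+\gamma}+O(|x'|^{1+\gamma+\sigma})$ in $B'_{2R}$;
\item[\textbf{(H2)}] $|\nabla h_i(x')|\leq\kappa_1|x'|^{\gamma}$ in $B'_{2R}$ for $i=1,2$;
\item[\textbf{(H3)}] $\|h_1\|_{C^{1,\gamma}(B'_{2R})}+\|h_2\|_{C^{1,\gamma}(B'_{2R})}\leq\kappa_2$.
\end{itemize}
In \cite{HZ}, $h_1-h_2$ is also assumed to be even in each variable on $B'_R$. We assume this only when $d=2$. For $t\leq 2R$, the gap, its width and the Keller function are
\begin{gather*}
\Omega_t=\{x:\ |x'|<t,\ h_2(x')<x_d<\ve+h_1(x')\}\subset\Omega,\\
\delta(x')=\ve+h_1(x')-h_2(x'),\qquad \bar v(x)=\frac{x_d-h_2(x')}{\delta(x')}.
\end{gather*}

The Lam\'e constants satisfy $\mu>0$ and $d\lambda+2\mu>0$. Put
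\[
\CC A=\lambda(\operatorname{tr}A)I+\mu(A+A^T),\qquad e(u)=\tfrac12(\nabla u+\nabla u^T),
\]
and write $\LL u=\nabla\cdot(\CC e(u))$ and $\partial u/\partial\nu_0=(\CC e(u))\nu$. Here $\nu$ is the outer normal of the inclusion or of $D$, and gradients on boundaries are taken from the elastic side. The space $\Psi$ of rigid displacements has dimension $N=d(d+1)/2$. Its basis $\psi_1,\dots,\psi_N$ consists of $e_1,\dots,e_d$, followed by the rotations $x_ke_j-x_je_k$, $j<k$. Given $\varphi\in C^{1,\gamma}(\partial D;\R^d)$, let $u\in H^1(D;\R^d)\cap C^1(\overline\Omega;\R^d)$ solve
\begin{equation}\label{main}
\begin{cases}
\LL u=0&\text{in }\Omega,\\
e(u)=0&\text{in }D_1\cup D_2,\\
\int_{\partial D_i}\frac{\partial u}{\partial\nu_0}\cdot\psi_\alpha=0,&i=1,2,\ \alpha=1,\dots,N,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
We shall expand $\nabla u$ in terms of the explicit fields $\bar u_1^\alpha=\psi_\alpha\bar v$.

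\subsection{Main results}
Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d,\gamma,\lambda,\mu$ and the fixed geometry described above. They do not depend on $\ve$, $\varphi$ or $x$. We abbreviate $\|\varphi\|=\|\varphi\|_{C^0(\partial D)}$ and set
\[
\mathcal M_{\gamma,\tau}=\frac{2\,\Gamma(\frac1{1+\gamma})\Gamma(\frac{\gamma}{1+\gamma})}{(1+\gamma)\tau^{\frac1{1+\gamma}}},\qquad
(\mathcal L_d^1,\dots,\mathcal L_d^d)=(\mu,\dots,\mu,\lambda+2\mu).
\]

Let $v_i^{*\alpha}$ be the bounded solution of $\LL v=0$ in $\Omega^*$ whose boundary values, away from the origin, are $\psi_\alpha$ on the $i$-th inclusion and $0$ elsewhere. Its existence and uniqueness are part of Theorem \ref{thm:gap}. For $1\leq\alpha\leq N$ and $1\leq k,l\leq2N$, put
\begin{gather*}
V_\alpha^*=v_1^{*\alpha},\qquad V_{N+\alpha}^*=v_1^{*\alpha}+v_2^{*\alpha},\\
a_{kl}^*=\int_{\Omega^*}(\CC e(V_k^*),e(V_l^*)),\qquad
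b_k^*=-\int_{\partial D}\frac{\partial V_k^*}{\partial\nu_0}\cdot\varphi .
\end{gather*}
When $d=2$ we exclude the entries with $k,l\in\{1,2\}$. All the other integrals converge absolutely by Lemma \ref{lem:rec}.

For $d=2$, the blow-up factor matrices are
\[
\FF_0^*=(a_{kl}^*)_{3\leq k,l\leq6},\qquad
\FF_1^{*\alpha}=\begin{pmatrix}b_\alpha^*&(a_{\alpha3}^*,\dots,a_{\alpha6}^*)\\[2pt] (b_3^*,\dots,b_6^*)^T&\FF_0^*\end{pmatrix},\quad\alpha=1,2,
\]
together with $\FF_1^{*3}$, which is $\FF_0^*$ with first column $(b_3^*,\dots,b_6^*)^T$. Let
\[
s(\ve)=\ve^{\frac{\sigma}{1+\gamma}}+\ve^{\frac{\gamma}{1+\gamma}}|\ln\ve| .
\]

\begin{theorem}\label{thm:2}
Let $d=2$, assume \textup{(H1)--(H3)} with $h_1-h_2$ even on $B'_R$, and let $u$ solve \eqref{main}. Then $\det\FF_0^*>0$, and for small $\ve>0$ we have in $\Omega_R$
\begin{align*}
\nabla u={}&\sum_{\alpha=1}^2\frac{\ve^{\frac{\gamma}{1+\gamma}}}{\mathcal L_2^\alpha\mathcal M_{\gamma,\tau}}
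\left(\frac{\det\FF_1^{*\alpha}}{\det\FF_0^*}+O(s(\ve))\|\varphi\|\right)\nabla\bar u_1^\alpha\\
&+\left(\frac{\det\FF_1^{*3}}{\det\FF_0^*}+O(\ve^{\frac{\gamma}{1+\gamma}})\|\varphi\|\right)\nabla\bar u_1^3
+O(1)\,\delta^{-\frac{1-\gamma}{1+\gamma}}\|\varphi\| .
\end{align*}
\end{theorem}

For $d\geq3$, let $\FF^*=(a_{kl}^*)_{1\leq k,l\leq2N}$, and let $\FF_2^{*\alpha}$ be $\FF^*$ with $\alpha$-th column $(b_1^*,\dots,b_{2N}^*)^T$. Let
\[
r_d(\ve)=\begin{cases}
\ve^{\frac{d-2-\gamma}{1+\gamma}},&3\leq d<3+2\gamma,\\
\ve|\ln\ve|,&d=3+2\gamma,\\
\ve,&d>3+2\gamma.
\end{cases}
\]

\begin{theorem}\label{thm:3}
Let $d\geq3$, assume \textup{(H1)--(H3)}, and let $u$ solve \eqref{main}. Then $\det\FF^*>0$, and for small $\ve>0$ we have in $\Omega_R$
\[
\nabla u=\sum_{\alpha=1}^N\left(\frac{\det\FF_2^{*\alpha}}{\det\FF^*}+O(r_d(\ve))\|\varphi\|\right)\nabla\bar u_1^\alpha
+O(1)\,\delta^{-\frac1{1+\gamma}}\|\varphi\| .
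\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.5 of \cite{HZ}. There the determinants in the numerators are assumed to be nonzero, and factoring them out turns our errors into relative errors. With $q=\frac{\gamma^2}{2(1+2\gamma)(1+\gamma)^2}$, the relative errors in \cite{HZ} are
\[
\ve^{\min\{\frac{\sigma}{1+\gamma},q\}},\qquad \ve^{\frac{\gamma}{2(1+2\gamma)}},\qquad \ve^{q\min\{1+\gamma,\,d-2-\gamma\}}.
\]
Since $q<\frac{\gamma}{1+\gamma}$, they dominate our $s(\ve)$, $\ve^{\frac{\gamma}{1+\gamma}}$ and $r_d(\ve)$, respectively. The last term in each expansion is the same as in \cite{HZ}.
\end{remark}

\begin{remark}
In the notation $a_{ij}^{*\alpha\beta}=\int_{\Omega^*}(\CC e(v_i^{*\alpha}),e(v_j^{*\beta}))$ of \cite{HZ}, the four blocks of $(a_{kl}^*)$ are
\[
\begin{pmatrix}a_{11}^{*\alpha\beta}&\sum_ia_{i1}^{*\alpha\beta}\\[2pt] \sum_ja_{1j}^{*\alpha\beta}&\sum_{i,j}a_{ij}^{*\alpha\beta}\end{pmatrix},
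\]
with $\beta$ as the row index. This is the ordering in the linear system \cite[(4.2)]{HZ} and in the proof there that $\det\FF_0^*\neq0$. The arrays displayed in \cite{HZ} use $\alpha$ as the row index, which transposes each off-diagonal block. We treat this as a misprint. For instance, if $d\geq3$ and these blocks are not symmetric, the displayed ordering assigns a nonzero coefficient to some rigid displacement $u=\varphi\in\Psi$.
\end{remark}

Section \ref{sec:pre} decomposes the solution and proves the pointwise estimate in the gap. Section \ref{sec:main} deduces Theorems \ref{thm:2} and \ref{thm:3} from this estimate and from the asymptotics of the coefficients in the decomposition. Those asymptotics are proved in Section \ref{sec:coef}.

\section{Preliminary}\label{sec:pre}

\subsection{Properties of the Lam\'e operator}
We use $(\nabla f)_{ij}=\partial_jf^i$ and $(p\otimes p')_{ij}=p_ip'_j$. Define the symmetric form
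\[
a(f_1,f_2)=\int_D(\CC e(f_1),e(f_2))=\int_D(\CC\nabla f_1,\nabla f_2).
\]
A field with rigid boundary values on an inclusion is always extended inside by the same rigid displacement. Since $\lambda+\mu>0$, integration by parts gives Korn's inequality
\begin{equation}\label{korn}
a(f,f)=\mu\|\nabla f\|_{L^2}^2+(\lambda+\mu)\|\nabla\cdot f\|_{L^2}^2\geq\mu\|\nabla f\|_{L^2}^2,\qquad f\in H_0^1(D;\R^d).
\end{equation}
For a scalar Lipschitz function $\omega$, expanding the integrands gives
\begin{equation}\label{loc}
a(\omega w,\omega w)=a(w,\omega^2w)+\int(\CC(w\otimes\nabla\omega),w\otimes\nabla\omega).
\end{equation}

We quote the classical local Schauder estimate; see \cite{ADN} and \cite[Chapter~5]{GM}. It may be used in any orthonormal coordinates.

\begin{lemma}\label{lem:sch}
Let $z\in\R^d$ and $0<r\leq1$. Let $h$ and $T$ be scalar and vector $C^{1,\gamma}$ functions on $B'_r(z')$, with $\|\nabla h\|_{C^{0,\gamma}}\leq\kappa$ and $z_d>h(z')$. Put $Q=B_r(z)\cap\{x_d>h(x')\}$. Suppose $W\in H^1(Q;\R^d)$ satisfies $\LL W=0$ in $Q$ and $W=T(x')$ on the possibly empty set $B_r(z)\cap\{x_d=h(x')\}$. Then $W$ is $C^1$ up to this set, and
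\[
|\nabla W(z)|\leq C(d,\gamma,\lambda,\mu,\kappa)\big(r^{-\frac d2}\|\nabla W\|_{L^2(Q)}+\|\nabla T\|_{L^\infty}+r^\gamma[\nabla T]_{\gamma}\big).
\]
\end{lemma}

In particular, the Green matrix of the fixed set $D$ has bounded gradient on $\partial D$, uniformly for poles in a compact subset of $D$. Poisson's formula and interior estimates therefore show that the solution of $\LL\Phi=0$ in $D$ with boundary values $\phi\in C^{1,\gamma}(\partial D;\R^d)$ satisfies
\begin{equation}\label{poisson}
\|\Phi\|_{C^2(K)}\leq C_K\|\phi\|_{C^0(\partial D)},\qquad K\Subset D.
\end{equation}

\subsection{Solution decomposition}
By linearity, we assume from now on that $\|\varphi\|=1$. For $\xi,\zeta\in\Psi$ and $\phi\in C^{1,\gamma}(\partial D;\R^d)$, consider
\begin{equation}\label{bvp}
\begin{cases}
\LL v=0&\text{in }\Omega,\\
v=\xi+\zeta&\text{on }\partial D_1,\\
v=\zeta&\text{on }\partial D_2,\\
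v=\phi&\text{on }\partial D.
\end{cases}
\end{equation}
We call $\xi$ the \emph{jump} of $v$. Let $V_0$, $V_\alpha$ and $V_{N+\alpha}$ be the solutions with $(\xi,\zeta,\phi)$ equal to $(0,0,\varphi)$, $(\psi_\alpha,0,0)$ and $(0,\psi_\alpha,0)$, respectively. If $u=\sum_\alpha C_i^\alpha\psi_\alpha$ in $D_i$, then, as in \cite{BLL15,BLL17},
\begin{equation}\label{dec}
u=V_0+\sum_{k=1}^{2N}X_kV_k,\qquad X_\alpha=C_1^\alpha-C_2^\alpha,\quad X_{N+\alpha}=C_2^\alpha .
\end{equation}
Green's formula and the third line of \eqref{main} give $a(u,V_k)=0$ for $k\geq1$. With $a_{kl}=a(V_k,V_l)$, this reads
\begin{equation}\label{sys}
\FF X=b,\qquad \FF=(a_{kl})_{1\leq k,l\leq2N},\qquad b_k=-a_{k0}=-\int_{\partial D}\frac{\partial V_k}{\partial\nu_0}\cdot\varphi .
\end{equation}
For $y\in\R^{2N}$, the field $f=\sum_{k\geq1}y_kV_k$ belongs to $H_0^1(D;\R^d)$, and its rigid values on $D_1$ and $D_2$ determine $y$. By \eqref{korn} and Poincar\'e's inequality in $D$,
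\begin{equation}\label{coer}
y^T\FF y=a(f,f)\geq C^{-1}\|f\|^2_{L^2(D_1\cup D_2)}\geq C^{-1}|y|^2 .
\end{equation}

\subsection{A general boundary value problem}
In this subsection we allow $\ve=0$. In that case the origin is excluded from all boundary conditions and regularity statements. We normalize the data in \eqref{bvp} so that $\|\phi\|_{C^0(\partial D)}\leq1$ and the coefficients of $\xi$ and $\zeta$ in the basis $(\psi_\alpha)$ lie in $[-1,1]$. In $\Omega_R$ define
\[
\rho(x')=\ve^{\frac1{1+\gamma}}+|x'|,\qquad G(x')=\frac{\xi(x',0)\otimes e_d}{\delta(x')},\qquad g(x')=1+\frac{|\xi(0)|}{\rho(x')} .
\]
By (H1), (H2) and the positivity of $h_1-h_2$ away from $0'$, in $\Omega_R$ we have
\[
C^{-1}\rho^{1+\gamma}\leq\delta\leq C\rho^{1+\gamma},\qquad|\nabla h_i|\leq C\rho^\gamma,\qquad|x_d|\leq\delta,\qquad|\xi(x)|\leq C\rho g .
\]
Hence $\nabla\bar v=(e_d-\nabla h_2-\bar v\nabla\delta)/\delta=e_d/\delta+O(1/\rho)$, and the product rule gives
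\begin{equation}\label{G}
\rho^\gamma|G|+\delta|\nabla G|+|\nabla(\xi\bar v)-G|\leq Cg\qquad\text{in }\Omega_R .
\end{equation}
Fix an open set $D'\Subset D$ containing the closure of $D_1^*\cup D_2\cup\Omega_R^*$.

\begin{theorem}\label{thm:gap}
For small $\ve\geq0$, problem \eqref{bvp} has exactly one bounded solution that is $C^1$ up to the boundary. It satisfies
\begin{equation}\label{gap}
|\nabla v-G|\leq Cg\quad\text{in }\Omega_R,\qquad|\nabla v|\leq C\quad\text{in }(\Omega\cap D')\setminus\Omega_{R/2}.
\end{equation}
If $\phi=0$, the second bound holds in all of $\Omega\setminus\Omega_{R/2}$.
\end{theorem}

\begin{proof}
In this proof we set $\delta=g=1$ in $\Omega\setminus\Omega_R$ and write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. Poincar\'e's inequality, on vertical segments in $\Omega_R$ and on $D$ for the rest, gives
\begin{equation}\label{hardy}
\|f/\delta\|_2\leq C\|\nabla f\|_2,\qquad f\in H_0^1(\Omega;\R^d).
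\end{equation}
Moreover $\|g\|_2\leq C$, because $\int_{\Omega_R}\rho^{-2}\leq C\int_{B'_R}|x'|^{\gamma-1}dx'\leq C$.

\textbf{Step 1. Construction of $v$.}
Extend $\bar v$ from $\Omega_R$ to $\Omega$ so that it equals $1$ on $\partial D_1$ and $0$ on $\partial D_2\cup\partial D$, with $|\bar v|+|\nabla\bar v|\leq C$ outside $\Omega_{R/2}$. This is possible because these boundaries stay a fixed distance apart there. Let $\Phi$ be as in \eqref{poisson}, and let $\chi\in C_c^\infty(D)$ equal $1$ near $\overline{D'}$. The field
\[
\tilde v=\xi\bar v+\Phi+\chi(\zeta-\Phi)
\]
has the required boundary values and equals $\xi\bar v+\zeta$ near $\overline{D'}$. Take $\eta=\eta(x')\in C_c^\infty(B'_R)$ equal to $1$ on $B'_{R/2}$, and extend $\eta G$ by zero outside $\Omega_R$. For $f\in C_c^\infty(\Omega;\R^d)$, integration by parts gives
\[
a(\tilde v,f)=\int_\Omega\big(\CC(\nabla(\xi\bar v)-\eta G),\nabla f\big)-\int_\Omega f\cdot\big[\nabla\cdot(\eta\,\CC G)+\LL(\chi(\zeta-\Phi))\big].
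\]
By \eqref{G} and \eqref{poisson}, the modulus of this expression is at most $C\int_\Omega g(|\nabla f|+|f|/\delta)$, and hence at most $C\|\nabla f\|_2$. By \eqref{korn} and the Lax--Milgram lemma, there is $w\in H_0^1(\Omega;\R^d)$ such that $v=\tilde v+w$ solves \eqref{bvp}. It satisfies $\|\nabla w\|_2\leq C$ and, by density,
\begin{equation}\label{res}
|a(w,f)|\leq C\int_\Omega g\Big(|\nabla f|+\frac{|f|}{\delta}\Big),\qquad f\in H_0^1(\Omega;\R^d).
\end{equation}
Lemma \ref{lem:sch} gives the $C^1$ regularity. Applied on balls of a fixed radius, it also gives all the stated bounds outside $\Omega_{R/2}$.

\textbf{Step 2. A weighted energy inequality.}
Fix $z\in\Omega_{R/2}$, and let $\rho_0,\delta_0,g_0,G_0$ be the values of $\rho,\delta,g,G$ at $z'$. Since $\rho$ is $1$-Lipschitz, the functions $\rho,\delta,g$ are comparable to $\rho_0,\delta_0,g_0$ on
\[
U=\{x\in\Omega_R:\ |x'-z'|<\rho_0/2\}.
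\]
For $0<\theta\leq1$ put
\[
\omega=e^{-\theta|x'-z'|/\delta_0}\quad\text{in }U,\qquad\omega=e^{-\theta\rho_0/(2\delta_0)}\quad\text{in }\Omega\setminus U.
\]
Then $\omega$ is continuous and $|\nabla\omega|\leq C\theta\omega/\delta$. For $f=\omega w$, inequality \eqref{hardy} gives $\|w\otimes\nabla\omega\|_2\leq C\theta\|\nabla f\|_2$. Now use \eqref{korn} and \eqref{loc}, followed by \eqref{res} with the test function $\omega f$ and by \eqref{hardy}:
\[
\mu\|\nabla f\|_2^2\leq|a(w,\omega f)|+C\theta^2\|\nabla f\|_2^2\leq C\|\omega g\|_2\|\nabla f\|_2+C\theta^2\|\nabla f\|_2^2 .
\]
Fix $\theta$, independently of $z$ and $\ve$, so that the last term can be absorbed. Since $\omega\nabla w=\nabla f-w\otimes\nabla\omega$, we obtain
\begin{equation}\label{weight}
\|\omega\nabla w\|_2^2\leq C\|\omega g\|_2^2\leq Cg_0^2\delta_0^d+Ce^{-\theta\rho_0/\delta_0}\leq Cg_0^2\delta_0^d .
\end{equation}
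The two terms come from $U$ and $\Omega\setminus U$. The last inequality uses $g_0\geq1$ and $\rho_0/\delta_0\geq C^{-1}\delta_0^{-\gamma/(1+\gamma)}$.

\textbf{Step 3. Comparison with a linear field.}
Let $B=B_{c\delta_0}(z)$. For a small fixed $c>0$, we have $B\cap\Omega\subset U$, and $B$ meets at most one of the two graphs. The field $W(x)=v(x)-G_0x$ solves $\LL W=0$. On $B\cap\Omega$ we have $\omega\geq C^{-1}$ and, by \eqref{G}, $|\nabla\tilde v-G_0|\leq Cg_0$. Thus \eqref{weight} gives
\[
\delta_0^{-\frac d2}\|\nabla W\|_{L^2(B\cap\Omega)}\leq Cg_0 .
\]
On either graph $x_d=h(x')$, the trace of $W$ is
\[
T(x')=\psi(x',h(x'))-h(x')\,G_0e_d,\qquad\text{where }\psi=\zeta\text{ or }\psi=\xi+\zeta .
\]
By (H2), (H3) and \eqref{G}, on $B'_{c\delta_0}(z')$ we have
\[
\|\nabla T\|_{L^\infty}+\delta_0^\gamma[\nabla T]_\gamma\leq C+C(\rho_0^\gamma+\delta_0^\gamma)|G_0|\leq Cg_0 .
\]
Lemma \ref{lem:sch} now yields $|\nabla v(z)-G_0|\leq Cg_0$, which proves \eqref{gap}. In particular $|\nabla v|\leq C/\delta$ in $\Omega_R$, and integration in $x_d$ shows that $v$ is bounded.

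Finally, uniqueness for $\ve>0$ follows from \eqref{korn}. For $\ve=0$, let $\eta_r$ be a smooth function that vanishes in $B_r(0)$, equals $1$ outside $B_{2r}(0)$, and satisfies $0\leq\eta_r\leq1$ and $|\nabla\eta_r|\leq C/r$. The difference $f$ of two bounded solutions has $a(f,\eta_r^2f)=0$. Hence \eqref{korn} and \eqref{loc} give
\[
\|\nabla(\eta_rf)\|_2^2\leq Cr^{-2}|\Omega^*_{2r}|\sup|f|^2\leq Cr^{d-2+\gamma}\sup|f|^2 .
\]
Letting $r\to0$ shows that $f=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:2} and \ref{thm:3}}\label{sec:main}

\begin{corollary}\label{cor}
For small $\ve>0$ we have $|b|+|X|\leq C$, and in $\Omega_R$
\begin{equation}\label{exp}
\nabla u=\sum_{\alpha=1}^NX_\alpha\nabla\bar u_1^\alpha+O\Big(1+\delta^{-\frac1{1+\gamma}}\sum_{\alpha=1}^d|X_\alpha|\Big).
\end{equation}
\end{corollary}

\begin{proof}
For $k\geq1$, Theorem \ref{thm:gap} bounds $\nabla V_k$ on $\partial D$. So $|b|\leq C$, and \eqref{coer} gives $|X|\leq C$. If $\xi$ is the jump of $V_k$, $k\geq 0$, then $\nabla V_k=\nabla(\xi\bar v)+O(g)$ by \eqref{G} and \eqref{gap}. Here $g\leq C\delta^{-1/(1+\gamma)}$ for $1\leq k\leq d$, and $g=1$ for every other $k$. Inserting this in \eqref{dec} proves \eqref{exp}.
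\end{proof}

It remains to determine the coefficients $X_\alpha=C_1^\alpha-C_2^\alpha$.

\begin{theorem}\label{thm:coef}
Let $\ve>0$ be small.

\textup{(i)} If $d=2$, then $\FF_0^*$ is positive definite, and
\begin{align*}
X_\alpha&=\frac{\ve^{\frac\gamma{1+\gamma}}}{\mathcal L_2^\alpha\mathcal M_{\gamma,\tau}}\left(\frac{\det\FF_1^{*\alpha}}{\det\FF_0^*}+O(s(\ve))\right)=O(\ve^{\frac\gamma{1+\gamma}}),\qquad\alpha=1,2,\\
X_3&=\frac{\det\FF_1^{*3}}{\det\FF_0^*}+O(\ve^{\frac\gamma{1+\gamma}}).
\end{align*}

\textup{(ii)} If $d\geq3$, then $\FF^*$ is positive definite, and
\[
X_\alpha=\frac{\det\FF_2^{*\alpha}}{\det\FF^*}+O(r_d(\ve)),\qquad\alpha=1,\dots,N.
\]
\end{theorem}

\begin{proof}[Proofs of Theorems \ref{thm:2} and \ref{thm:3}]
Substitute Theorem \ref{thm:coef} in \eqref{exp}. Since $|X|\leq C$, the remainder in \eqref{exp} is $O(\delta^{-1/(1+\gamma)})$. If $d=2$, then $|X_1|+|X_2|\leq C\ve^{\gamma/(1+\gamma)}\leq C\delta^{\gamma/(1+\gamma)}$, so the remainder is $O(\delta^{-(1-\gamma)/(1+\gamma)})$.
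\end{proof}

\section{Proof of Theorem \ref{thm:coef}}\label{sec:coef}

Put $\delta^*=h_1-h_2$ and $r_2(\ve)=\ve^{1/(1+\gamma)}$, and extend the notation $a_{kl}^*=a(V_k^*,V_l^*)$ to the index $0$. The matrix $\mathbb L=\operatorname{diag}(\mathcal L_d^1,\dots,\mathcal L_d^d)$ enters through the identity
\begin{equation}\label{L}
\big(\CC(p\otimes e_d)\big)e_d=\mathbb Lp,\qquad p\in\R^d .
\end{equation}
The first lemma treats all the convergent entries of \eqref{sys}, on both sides of the equation, at once.

\begin{lemma}\label{lem:rec}
Let $0\leq k,l\leq2N$. If $d=2$, suppose that $k$ and $l$ are not both in $\{1,2\}$. Then $a_{kl}^*$ converges absolutely and
\[
a_{kl}=a_{kl}^*+O(r_d(\ve)).
\]
Moreover, $b_k=b_k^*+O(r_d(\ve))$ for all $1\leq k\leq2N$.
\end{lemma}

\begin{proof}
Write $v=V_k$ and $\hat v=V_l$, with jumps $\xi$ and $\hat\xi$. If $d=2$, we may assume by symmetry that $\hat\xi(0)=0$. Theorem \ref{thm:gap} gives
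\begin{equation}\label{cusp}
|\nabla v^*|\leq\frac C{\delta^*},\qquad|\nabla\hat v^*|\leq C\,\frac{|\hat\xi(0)|+|x'|}{\delta^*}\qquad\text{in }\Omega_R^* .
\end{equation}
The last quotient is integrable over $B'_R$, because $\gamma<1$. As the gap has width $\delta^*$, the integral $a_{kl}^*$ converges absolutely.

\textbf{Step 1. The reciprocity identity.}
The four fields $v,\hat v,v^*,\hat v^*$ are bounded in $D$ and locally Lipschitz away from the origin, and their gradients are integrable. The differences $v-v^*$ and $\hat v-\hat v^*$ vanish on $\partial D$ and on $\partial D_2\setminus\{0\}$. Green's formula, in $\Omega$ for the first term and in $\Omega^*$ for the second, gives
\begin{equation}\label{betti}
\begin{aligned}
a_{kl}-a_{kl}^*&=a(v,\hat v-\hat v^*)+a(v-v^*,\hat v^*)\\
&=-\int_{\partial D_1}\frac{\partial v}{\partial\nu_0}\cdot(\hat v-\hat v^*)-\int_{\partial D_1^*}\frac{\partial\hat v^*}{\partial\nu_0}\cdot(v-v^*).
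\end{aligned}
\end{equation}
To justify this at the origin, fix $\ve$, multiply the two differences by the cutoff $\eta_r$ from the proof of Theorem \ref{thm:gap}, and let $r\to0$. The terms without $\nabla\eta_r$ converge by \eqref{cusp} and dominated convergence. In $\Omega$, the term with $\nabla\eta_r$ tends to zero because $\nabla v$ is bounded. In $\Omega^*$, with $f=v-v^*$, it is at most
\begin{equation}\label{cut}
\frac Cr\int_{\Omega^*_{2r}}|f|\,|\nabla\hat v^*|\leq Cr^{d-2}\big(|\hat\xi(0)|+r\big)\sup_{\Omega^*_{2r}}|f|\longrightarrow0 .
\end{equation}

If we take $f=V_0^*$ instead, then $\sup_{\Omega^*_{2r}}|f|\leq Cr$ by \eqref{gap}. In this case \eqref{cut} holds with no condition on $\hat\xi(0)$, and Green's formula gives $b_j^*=-a_{j0}^*$ for every $j\geq1$. So the last assertion of the lemma follows from the estimate for $a_{kl}$.

\textbf{Step 2. Reduction to one integral over $B'_R$.}
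Off the graphs over $B'_R$, both integrands in \eqref{betti} are $O(\ve)$. Indeed, the gradients near these parts of the boundaries are bounded by \eqref{gap}. On $\partial D_1^*$ we have $v-v^*=v-(\xi+\zeta)$, and the latter field vanishes on $\partial D_1=\partial D_1^*+\ve e_d$. The same argument applies to $\hat v-\hat v^*$ on $\partial D_1$.

The graph of $\ve+h_1$ over $B'_R$ lies inside $D_1^*$. There $\hat v=\hat v^*$, so this graph contributes nothing.

On the graph of $h_1$ we have $-\nu\,dS=(-\nabla h_1,1)\,dx'$. By \eqref{gap} and \eqref{G} with $\ve=0$, and by \eqref{L},
\[
-\frac{\partial\hat v^*}{\partial\nu_0}\,dS=\Big(\frac{\mathbb L\hat\xi(x',0)}{\delta^*}+O(\hat g^*)\Big)dx',\qquad\hat g^*=1+\frac{|\hat\xi(0)|}{|x'|}.
\]
Integrating $\partial_d(v-\xi-\zeta)$ from $x_d=h_1$ to $x_d=h_1+\ve$ and using \eqref{gap}, we find $v-v^*=-\ve\,(\xi(x',0)/\delta+O(g))$ on this graph. Therefore
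\begin{equation}\label{key}
a_{kl}-a_{kl}^*=-\ve\int_{B'_R}\Big(\frac{\mathbb L\hat\xi(x',0)}{\delta^*}+O(\hat g^*)\Big)\cdot\Big(\frac{\xi(x',0)}{\delta}+O(g)\Big)dx'+O(\ve).
\end{equation}

\textbf{Step 3. Estimate of the integral.}
If $d\geq3$, the integrand in \eqref{key} is $O(1/(\delta^*\delta))$. Splitting at $t=\ve^{1/(1+\gamma)}$ gives
\[
\ve\int_{B'_R}\frac{dx'}{\delta^*\delta}\leq C\ve\int_0^R\frac{t^{d-3-\gamma}}{\ve+t^{1+\gamma}}\,dt\leq Cr_d(\ve).
\]
If $d=2$, then $\hat g^*=1$ and $\hat\xi(x_1,0)=x_1p$ for a constant vector $p$. The second factor in \eqref{key} is $\xi(0)/\delta+O(1/\rho)$. So the integrand equals
\[
\big(\mathbb Lp\cdot\xi(0)\big)\frac{x_1}{\delta^*\delta}+O\Big(\frac1{|x_1|^\gamma\rho}\Big).
\]
The first term is integrable and odd, since $h_1-h_2$ is even. By scaling, the integral of the second is $O(\ve^{-\gamma/(1+\gamma)})$. Hence $a_{kl}-a_{kl}^*=O(\ve^{1/(1+\gamma)})$.
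\end{proof}

Only a $2\times2$ block in the plane is left.

\begin{lemma}\label{lem:P}
If $d=2$, then
\[
\mathbb P:=(a_{\alpha\beta})_{1\leq\alpha,\beta\leq2}=\mathcal M_{\gamma,\tau}\,\ve^{-\frac\gamma{1+\gamma}}\big(\mathbb L+O(s(\ve))\big).
\]
\end{lemma}

\begin{proof}
For $\alpha=1,2$, Theorem \ref{thm:gap} gives $\nabla V_\alpha=e_\alpha\otimes e_2/\delta+O(1/\rho)$ in $\Omega_R$, and $|\nabla V_\alpha|\leq C$ elsewhere. Integrating first in $x_2$ and using \eqref{L}, we get
\[
\mathbb P=\mathbb L\int_{-R}^R\frac{dt}{\delta}+O\Big(1+\int_{-R}^R\frac{dt}{\rho}\Big)=\mathbb L\int_{-R}^R\frac{dt}{\delta}+O(|\ln\ve|).
\]
By (H1), replacing $\delta$ with $\ve+\tau|t|^{1+\gamma}$ changes the last integral by at most
\[
C\int_{-R}^R\rho^{\sigma-1-\gamma}\,dt\leq C\big(\ve^{\frac{\sigma-\gamma}{1+\gamma}}+|\ln\ve|\big).
\]
Extending the integration to $\R$ then changes it by $O(1)$. The lemma follows from the beta integral
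\[
\int_\R\frac{dt}{\ve+\tau|t|^{1+\gamma}}=\mathcal M_{\gamma,\tau}\,\ve^{-\frac\gamma{1+\gamma}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
\textbf{Step 1.} Let $d=2$. Separate the indices $1,2$ from $3,\dots,6$ and write \eqref{sys} as
\[
\begin{pmatrix}\mathbb P&\mathbb Q\\ \mathbb Q^T&\FF_0\end{pmatrix}
\begin{pmatrix}X_{\rm I}\\X_{\rm II}\end{pmatrix}=\begin{pmatrix}b_{\rm I}\\b_{\rm II}\end{pmatrix}.
\]
By Lemma \ref{lem:rec}, $\mathbb Q$, $\FF_0$ and $b$ are bounded and differ from their starred counterparts by $O(r_2(\ve))$. Note that $r_2(\ve)\leq\ve^{\gamma/(1+\gamma)}\leq s(\ve)$. Letting $\ve\to0$ in \eqref{coer}, with $y_1=y_2=0$, shows that $\FF_0^*\geq C^{-1}I$. Eliminating $X_{\rm II}$ gives
\[
(\mathbb P-\mathbb Q\FF_0^{-1}\mathbb Q^T)X_{\rm I}=b_{\rm I}-\mathbb Q\FF_0^{-1}b_{\rm II}.
\]
Since $\mathbb Q\FF_0^{-1}\mathbb Q^T=O(1)$, Lemma \ref{lem:P} yields
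\[
X_{\rm I}=\frac{\ve^{\frac\gamma{1+\gamma}}}{\mathcal M_{\gamma,\tau}}\,\mathbb L^{-1}\Big(b_{\rm I}^*-\mathbb Q^*(\FF_0^*)^{-1}b_{\rm II}^*+O(s(\ve))\Big)=O(\ve^{\frac\gamma{1+\gamma}}).
\]
Consequently,
\[
X_{\rm II}=\FF_0^{-1}(b_{\rm II}-\mathbb Q^TX_{\rm I})=(\FF_0^*)^{-1}b_{\rm II}^*+O(\ve^{\frac\gamma{1+\gamma}}).
\]
By Schur's determinant formula, the $\alpha$-th entry of $b_{\rm I}^*-\mathbb Q^*(\FF_0^*)^{-1}b_{\rm II}^*$ is $\det\FF_1^{*\alpha}/\det\FF_0^*$. By Cramer's rule, the first entry of $(\FF_0^*)^{-1}b_{\rm II}^*$ is $\det\FF_1^{*3}/\det\FF_0^*$. This proves (i).

\textbf{Step 2.} Let $d\geq3$. Lemma \ref{lem:rec} gives $\FF=\FF^*+O(r_d(\ve))$ and $b=b^*+O(r_d(\ve))$, and then \eqref{coer} gives $\FF^*\geq C^{-1}I$. Hence $X=(\FF^*)^{-1}b^*+O(r_d(\ve))$, and Cramer's rule proves (ii).
\end{proof}

\end{document}
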